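\documentclass{amsart}
\usepackage{amssymb}
\title[Line fields and Gauss-Bonnet formulas]{%
  Line fields\\ and the Gauss-Bonnet formulas for wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{{\rm(\arabic{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
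\newcommand{\first}{\mathit{I}}
\newcommand{\third}{\mathit{I\!I\!I}}

\begin{document}
\begin{abstract}
 We give a short proof of the four Gauss-Bonnet formulas of
 Saji, Umehara and Yamada for closed wave fronts, with arbitrary
 peaks allowed as singular points.
 The null direction is extended to a line field on the whole surface,
 and the formulas are obtained by adding and subtracting its total
 indices on the two sides of the singular set.
 Another line field gives a direct proof, under weaker hypotheses,
 of their theorem that a closed front of bounded negative extrinsic
 curvature has Euler characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we use line fields to reprove the main global results
of Saji, Umehara and Yamada \cite{SUY3}.
These are the four Gauss-Bonnet formulas for a closed wave front,
two for its first fundamental form and two for its third,
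and the vanishing of the Euler characteristic when the extrinsic
curvature lies between two negative constants.

The four formulas come from a signed and an unsigned formula for a
bundle homomorphism $\phi\colon TM^2\to\E$, which \cite{SUY3} quotes from
\cite{SUY1,SUY2}. All the difficulty lies in these two, and we prove
them from the beginning.
They go back to Quine \cite{Q} for maps between surfaces, and to
Langevin-Levitt-Rosenberg \cite{LLR} and Kossowski \cite{K}
for fronts in $\R^3$.
The proof for peaks in \cite{SUY2} triangulates the surface, and
needs a theory of admissible curves and a Gauss-Bonnet theorem for
triangles meeting the singular set.
The versions with boundary \cite{DZ,Ha} also rest on triangulations.
The closest argument to ours is in \cite{SUY4}, where the signed
formula is proved for Morin singularities in all even dimensions by
constructing a special vector field $X$ and computing the indices of
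$\phi(X)$, including those on the singular set.
That argument does not treat the unsigned formula or degenerate peaks.

We keep from \cite{SUY4} the idea of pushing a field forward by $\phi$,
but use a {\it line field transversal to the kernel of $\phi$}.
Its image is smooth across the whole singular set $\Sigma$, peaks included,
and its connection form restricts on $\Sigma$ to the singular
curvature measure $\kappa\,d\tau$.
So Stokes' theorem gives
\[
   \int_{M^\pm}K\,dA+\int_\Sigma\kappa\,d\tau=2\pi I_\pm ,
\]
where $I_\pm$ are the total indices of the line field on the two sides
$M^\pm$ of $\Sigma$.
The sum of these identities is the unsigned formula.
Their difference is the signed formula, after a count of corners.
The singular curvature is never compared with the geodesic curvature
of nearby curves, and all peaks are handled in the same way.

In Section~\ref{sec:bundle}, we fix the definitions and prove two
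classical lemmas on line fields (cf.\ Hopf \cite{Ho}).
Our extension of the null direction near $\Sigma$ is the one underlying
the `$g$-coordinates' of \cite[Section 2]{SUY2}, and the local expression
for $\kappa\,d\tau$ appears in \cite[Proposition 2.11]{SUY2}.
A related count, for homomorphisms $\E\to TM^2$, is found in
almost-Riemannian geometry \cite{ABCGS}.
In Section~\ref{sec:GB}, we prove the formulas
(cf.\ Theorems~\ref{thm:two} and \ref{thm:four}), using only
Stokes' theorem, transversality and the classical Gauss-Bonnet theorem.
We then obtain the vanishing theorem from the principal directions
(cf.\ Theorem~\ref{thm:neg}).
As in \cite{SUY3}, the formulas concern singular points of rank one;
see Saji \cite{S} for a recent formula allowing $D_4^-$-points.

\section{Bundle homomorphisms and line fields}\label{sec:bundle}
Throughout, $M^2$ is a compact oriented $2$-manifold without boundary.
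Let $\E$ be an oriented vector bundle of rank $2$ over $M^2$ with an
inner product $\inner{~}{~}$ and a metric connection $D$.
We write $J$ for the rotation by $\pi/2$ in $\E$, and $\mu$ for its
area form. For a local unit section $e$, set $\theta_e:=\inner{De}{Je}$.
Then
\begin{equation}\label{eq:gauge}
  \theta_{\tilde e}=\theta_e+d\beta
  \qquad\text{if}\quad \tilde e=(\cos\beta)e+(\sin\beta)Je .
\end{equation}
So the {\it curvature form\/} $\Omega:=-d\theta_e$ is defined on all
of $M^2$.

\subsection{Singular points and singular curvature}
Let $\phi\colon TM^2\to\E$ be a bundle homomorphism.
In positively oriented coordinates $(u,v)$, we set
\[
  \lambda:=\mu\bigl(\phi(\partial_u),\phi(\partial_v)\bigr),\qquad
  d\hat A:=\lambda\,du\wedge dv,\qquad dA:=|\lambda|\,du\wedge dv,
\]
and $\Sigma:=\{\lambda=0\}$, $M^\pm:=\{\pm\lambda>0\}$.
Points of $\Sigma$ are called {\it singular}, and vectors in
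$\Ker\phi$ are called {\it null}.
We define $K$ on $M^2\setminus\Sigma$ by
\begin{equation}\label{eq:K}
   \Omega=K\,d\hat A .
\end{equation}
One calls $\phi$ {\it coherent\/} if
$D_X\phi(Y)-D_Y\phi(X)=\phi([X,Y])$ for all vector fields $X$, $Y$.
In that case $D$ corresponds, off $\Sigma$, to the Levi-Civita
connection of $ds^2:=\phi^*\inner{~}{~}$, so $K$ is the Gaussian
curvature of $ds^2$. Coherence has no other role below.

\begin{definition}[{cf.\ \cite[Definition 2.1]{SUY2}}]
 A singular point $p$ is an {\it $A_2$-point\/} if $d\lambda(\eta)\ne0$
 for a null vector $\eta$ at $p$.
 Any other singular point $p$ is a {\it peak\/} if $\phi_p$ has rank one
 and, near $p$, the set $\Sigma\setminus\{p\}$ consists of $A_2$-points
 forming finitely many (possibly no) $C^1$-regular arcs issuing from $p$.
 We call these arcs the {\it branches\/} at $p$.
\end{definition}

\begin{example}
 Let a prime denote differentiation along a non-vanishing vector field
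 which is null on $\Sigma$. A singular point $p$ is an {\it $A_3$-point\/}
 if $d\lambda\ne0$, $\lambda'=0$ and $\lambda''\ne0$ at $p$.
 Then $\Sigma$ is a regular curve near $p$, on which $\lambda'$ has a
 simple zero. So $p$ is a peak with two branches.
 For fronts, the $A_2$-points and $A_3$-points are the cuspidal edges
 and the swallowtails.
\end{example}

Near an $A_2$-point, $\phi$ has rank one along $\Sigma$, and $\Sigma$ is
a regular curve $\gamma(t)$ which separates $M^+$ from $M^-$ and is
transversal to the null direction.
We orient it so that $M^+$ lies on its left.
The length element $d\tau:=|\phi(\dot\gamma)|\,dt$ and the
{\it singular curvature\/} $\kappa$ are then related by
(cf.\ \cite[Section 2.4]{SUY3})
\begin{equation}\label{eq:kappa}
   \kappa\,d\tau=\inner{D_{d/dt}e}{Je}dt,\qquad
   e:=\phi(\dot\gamma)/|\phi(\dot\gamma)| .
\end{equation}

\subsection{Line fields}
Let $W\subset M^2$ be a compact surface with piecewise smooth, possibly
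empty, boundary. A {\it line field\/} $\Lf$ in $\E$ over $W$ is a smooth
line subbundle defined outside finitely many interior points, called its
{\it poles}. A local unit section $e$ of $\Lf$ is unique up to sign,
so $\theta_\Lf:=\theta_e$ is a well-defined $1$-form outside the poles.
The {\it index\/} of a pole is the half-integer
$\frac1{2\pi}\oint d\beta$, where $\beta$ is the angle from a smooth unit
section of $\E$ to $\Lf$, and the integral is over a small positive circle.
We denote the sum of the indices in $W$ by $\ind(\Lf,W)$.

\begin{lemma}\label{lem:stokes}
 It holds that
 $\displaystyle\int_W\Omega+\int_{\partial W}\theta_\Lf=2\pi\ind(\Lf,W)$.
\end{lemma}
\begin{proof}
 Remove small discs about the poles and apply Stokes' theorem to
 $d\theta_\Lf=-\Omega$. By \eqref{eq:gauge}, the integral of $\theta_\Lf$
 around a shrinking disc tends to $2\pi$ times the index.
\end{proof}

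\begin{lemma}[The Poincar\'e-Hopf formula with corners]\label{lem:hopf}
 Let $\Nf$ be a line field in $TW$. Suppose that each side of $\partial W$
 is everywhere tangent or everywhere transversal to $\Nf$, and that each
 corner joins a tangent side to a transversal one. Then
 \[
   \ind(\Nf,W)=\chi(W)+\tfrac14\bigl(\#\{\text{concave corners}\}
                  -\#\{\text{convex corners}\}\bigr).
 \]
\end{lemma}
\begin{proof}
 The transversal sides are pairwise disjoint, so we can choose a Riemannian
 metric on $W$ for which they are orthogonal to $\Nf$.
 The exterior angle is then $\pi/2$ at a convex corner and $-\pi/2$ at a
 concave one. Since $\Nf$ makes a constant angle with each side,
 \eqref{eq:gauge} shows that $\theta_\Nf$, taken for the Levi-Civita
 connection, restricts to the geodesic curvature measure $\kappa_g\,ds$
 on $\partial W$. Now compare Lemma~\ref{lem:stokes} for $TW$ with the
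 classical Gauss-Bonnet formula
 \[
  \int_W\Omega_{TW}+\int_{\partial W}\kappa_g\,ds
     +\sum(\text{exterior angles})=2\pi\chi(W). \qedhere
 \]
\end{proof}

\subsection{The null line field and the sign of a peak}\label{sub:null}
Suppose that $\Sigma$ consists of $A_2$-points and peaks.
Peaks are isolated, so there are finitely many.
Fix a Riemannian metric $g$ on $M^2$.
Since $ds^2$ has rank one on $\Sigma$, its eigenvalues with respect to
$g$ are distinct near $\Sigma$. The eigenlines of the smaller one form a
smooth line field there. We extend it to a line field $\Nf$ on $M^2$, so that
\begin{equation}\label{eq:N}
  \text{$\Nf$ has no poles on $\Sigma$, and $\Nf=\Ker\phi$ along $\Sigma$.}
\end{equation}
This is possible because lines in $TM^2$ correspond, by squaring, to rays
in the complex line bundle $TM^2\otimes_{\boldsymbol C}TM^2$, and a
non-vanishing section given near $\Sigma$ can be extended, after shrinking
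the neighborhood, to a section with finitely many zeros.

At a peak $p$, take coordinates $(u,v)$ centered at $p$ such that
$\partial_u$ spans $\Nf$. Away from $p$, a branch consists of $A_2$-points
and so is transversal to $\partial_u$. Hence
\begin{equation}\label{eq:mono}
  \text{$v$ is strictly monotone along each branch.}
\end{equation}
In particular, near $p$ the $u$-axis meets $\Sigma$ only at $p$.

\begin{definition}\label{def:sign}
 Let $n_\pm(p)$ be the number of halves of the $u$-axis which lie in
 $M^\pm$ near $p$, so that $n_+(p)+n_-(p)=2$.
 The peak is {\it positive\/} if $n_+(p)=2$, and {\it negative\/} if
 $n_-(p)=2$. We denote by $S^+$ and $S^-$ the numbers of positive and
 negative peaks.
\end{definition}

At an $A_3$-point, $\lambda(u,0)=\lambda''(p)u^2/2+O(u^3)$, so its sign
is that of $\lambda''(p)$.

\begin{remark}\label{rem:sign}
 We check that these are the signs used in \cite{SUY2,SUY3}.
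 In \cite[Section 2]{SUY2}, the sectors between the branches are cut, by
 curves with non-null initial velocity, into subsectors of coordinate
 opening less than $\pi$. Each subsector is assigned the angle between
 the limits at $p$ of $\phi(\dot\sigma)/|\phi(\dot\sigma)|$ for its two
 bounding curves $\sigma$. The sign of $p$ is that of $\alpha_+-\alpha_-$,
 where $\alpha_\pm$ is the sum of these angles in $M^\pm$.
 Since $\phi(\partial_u)=0$ on $\Sigma$, each such limit is
 $\pm\phi(\partial_v)/|\phi(\partial_v)|$, with the sign of $v$ along
 $\sigma$. So a subsector contributes $\pi$ if it contains a half of the
 $u$-axis, and $0$ otherwise. Thus $\alpha_\pm=\pi n_\pm(p)$.
\end{remark}

\section{The Gauss-Bonnet formulas}\label{sec:GB}
\subsection{Two formulas for a bundle homomorphism}

\begin{theorem}[{cf.\ \cite[Theorem B]{SUY2}, \cite[Fact 3.3]{SUY3}}]
\label{thm:two}
 Let $\phi\colon TM^2\to\E$ be a bundle homomorphism, not necessarily
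 coherent, whose singular set consists of $A_2$-points and peaks.
 Then $\kappa\,d\tau$ is integrable on $\Sigma$, and
 \begin{align}
  \frac1{2\pi}\int_{M^2}K\,d\hat A&=\chi(M^+)-\chi(M^-)+S^+-S^-,
     \label{eq:signed}\\
  \int_{M^2}K\,dA+2\int_\Sigma\kappa\,d\tau&=2\pi\chi(M^2).
     \label{eq:unsigned}
 \end{align}
\end{theorem}

\begin{proof}
 Take $\Nf$ as in \eqref{eq:N}, and let $I_\pm$ be the sum of its indices
 in $M^\pm$. Enclose the peaks in small disjoint boxes
 $Q_p=\{|u|\le a,\ |v|\le b\}$ free of poles, using the coordinates of
 Section~\ref{sub:null}. As the points $(\pm a,0)$ are not singular, we can
 take $b$ so small that the vertical sides $u=\pm a$ miss $\Sigma$.
 By \eqref{eq:mono}, for small $b$ each branch crosses $\partial Q_p$
 exactly once, transversally, on a horizontal side.
 Since $\lambda$ changes sign at each crossing, their number is even, say
 $2m(p)$. Let $W^\pm$ be the closure of $M^\pm$ with the interiors of the
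 boxes removed. The branches are graphs over the $v$-axis, and cut
 $Q_p\setminus\{p\}$ into sectors which deformation retract onto their
 parts of $\partial Q_p$. Hence $\chi(W^\pm)=\chi(M^\pm)$.

 We first compute $I_\pm$ by curvature.
 By \eqref{eq:N}, $\phi$ is injective on the $g$-orthogonal complement
 $\Nf^\perp$, so
 \[
    \Lf:=\phi(\Nf^\perp)
 \]
 is a line field in $\E$ with the same poles as $\Nf$.
 Near a pole in $M^\pm$, the matrix of $\phi$ can be deformed through
 invertible matrices to $\operatorname{diag}(1,\pm1)$.
 Therefore $\ind(\Lf,W^\pm)=\pm I_\pm$.
 Along $\Sigma$, the line $\Lf$ is the whole image of $\phi$, so it contains
 $\phi(\dot\gamma)$. Thus \eqref{eq:kappa} says that $\kappa\,d\tau$ is the
 restriction of $\theta_\Lf$ to $\Sigma$.
 It is integrable, because $\theta_\Lf$ is smooth near $\Sigma$ and
 $\Sigma$ has finite $g$-length.
 Apply Lemma~\ref{lem:stokes} to $\Lf$ on $W^\pm$ and let the boxes shrink.
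 The integrals of $\theta_\Lf$ along their sides tend to zero, and we get
 $\int_{M^\pm}\Omega\pm\int_\Sigma\kappa\,d\tau=\pm2\pi I_\pm$.
 Since $\Omega=\pm K\,dA$ on $M^\pm$, this reads
 \begin{equation}\label{eq:half}
    \int_{M^\pm}K\,dA+\int_\Sigma\kappa\,d\tau=2\pi I_\pm .
 \end{equation}

 Next, we compute $I_\pm$ by counting corners.
 The horizontal sides of $W^\pm$ are tangent to $\Nf$, while the vertical
 sides and the singular curves are transversal to it.
 Each of the $2m(p)$ crossings on $\partial Q_p$ is a convex corner of
 $W^\pm$. Exactly $n_\pm(p)$ of the two vertical sides of $Q_p$ lie in
 $M^\pm$, and each of these gives two concave corners.
 There are no other corners, so Lemma~\ref{lem:hopf} yields
 \begin{equation}\label{eq:count}
    I_\pm=\chi(M^\pm)+\frac12\sum_{p:\ \text{peak}}
         \bigl(n_\pm(p)-m(p)\bigr).
 \end{equation}

 By \eqref{eq:count} and Definition~\ref{def:sign}, we have
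 $I_+-I_-=\chi(M^+)-\chi(M^-)+S^+-S^-$.
 By Lemma~\ref{lem:hopf} for $W=M^2$, we have $I_++I_-=\chi(M^2)$.
 So the difference of the two identities \eqref{eq:half} is
 \eqref{eq:signed}, and their sum is \eqref{eq:unsigned}.
\end{proof}

\subsection{Four formulas for a wave front}
Let $N^3$ be a Riemannian $3$-manifold with Levi-Civita connection
$\nabla$, and $f\colon M^2\to N^3$ a smooth map admitting, locally, a
smooth unit normal field $\nu$.
Let $\E:=\nu^\perp\subset f^*TN^3$, let $D$ be the $\E$-component of
$\nabla$, and set
\[
   \phi(X):=df(X),\qquad \psi(X):=\nabla_X\nu .
\]
The first and third fundamental forms are $\first:=\phi^*\inner{~}{~}$ and
$\third:=\psi^*\inner{~}{~}$.
The map $f$ is a {\it front\/} if $\Ker\phi\cap\Ker\psi=\{0\}$ at every
point. We attach the subscript $\#$ to the objects of
Section~\ref{sec:bundle} formed with $\psi$ in place of $\phi$.

\begin{theorem}[{The four formulas of \cite[Section 3.2]{SUY3}}]
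\label{thm:four}
 Let $f\colon M^2\to N^3$ be a front in a space of constant curvature,
 with $\nu$ globally defined and $\E$ oriented.
 Suppose that $\Sigma$ and $\Sigma_\#$ consist of $A_2$-points and peaks
 {\rm(}for instance, of $A_2$-points and $A_3$-points{\rm)}.
 Then the Gaussian curvatures $K$ of $\first$ and $K_\#$ of $\third$ satisfy
 \begin{align*}
  \int_{M^2}K\,d\hat A&=2\pi\bigl(\chi(M^+)-\chi(M^-)+S^+-S^-\bigr),\\
  \int_{M^2}K\,dA&=2\pi\chi(M^2)-2\int_\Sigma\kappa\,d\tau,\\
  \int_{M^2}K_\#\,d\hat A_\#
     &=2\pi\bigl(\chi(M_\#^+)-\chi(M_\#^-)+S_\#^+-S_\#^-\bigr),\\
  \int_{M^2}K_\#\,dA_\#&=2\pi\chi(M^2)-2\int_{\Sigma_\#}\kappa_\#\,d\tau_\#.
 \end{align*}
\end{theorem}
\begin{proof}
 Since $\nabla$ is torsion free, $\phi$ is coherent.
 The tensor $D_X\psi(Y)-D_Y\psi(X)-\psi([X,Y])$ is the $\E$-component of
 $R(df(X),df(Y))\nu$, where $R$ is the curvature tensor of $N^3$.
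 It vanishes in constant curvature, so $\psi$ is coherent too.
 Thus the functions given by \eqref{eq:K} are the Gaussian curvatures, and
 we apply Theorem~\ref{thm:two} to $\phi$ and to $\psi$.
\end{proof}

\begin{remark}
 Let $f$ be an immersion, with $\E$ oriented by $\phi$.
 Then $\int_{M^2}\Omega=2\pi\chi(M^2)$, so the numbers $I_\pm$ for $\psi$
 satisfy $I_+-I_-=\chi(M^2)=I_++I_-$, that is, $I_-=0$.
 If all peaks of $\psi$ are $A_3$-points, \eqref{eq:count} and
 \eqref{eq:half} become
 \[
   2\chi(M^-_\#)=S^+_\#-S^-_\#,\qquad
   \int_{\Sigma_\#}\kappa_\#\,d\tau_\#=\int_{M^-_\#}K\,dA .
 \]
 So the Bleecker-Wilson type formula and the formula for the total negative
 curvature in \cite[Theorems 3.12 and 3.18]{SUY3} both express the
 vanishing of $I_-$.
\end{remark}

\subsection{Fronts of negative extrinsic curvature}
At a regular point of a front, the shape operator $B:=-\phi^{-1}\circ\psi$
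is self-adjoint with respect to $\first$, and the
{\it extrinsic curvature\/} is $K^{\ext}:=\det B=\lambda_\#/\lambda$.
Neither $K^{\ext}$, nor $\third$, nor the eigenlines of $B$ depend on the
sign of $\nu$, so a local normal suffices here.

\begin{theorem}[{A generalization of \cite[Theorem 3.30]{SUY3}}]
\label{thm:neg}
 Let $f\colon M^2\to N^3$ be a front in any Riemannian $3$-manifold, with
 $K^{\ext}<0$ on $M^2\setminus\Sigma$. Suppose that either
 \begin{enumerate}
  \item\label{item:rank} $df$ has rank one at every singular point, or
  \item\label{item:bdd} $M^2\setminus\Sigma$ is dense and $K^{\ext}$ is
        bounded below on it.
 \end{enumerate}
 Then $\chi(M^2)=0$.
\end{theorem}
\begin{proof}
 If $\phi_p=0$, then $\psi_p$ is injective, so
 $\lambda_\#(p)\ne0=\lambda(p)$, and $|K^{\ext}|\to\infty$ along any
 sequence of regular points tending to $p$.
 Hence \ref{item:bdd} implies \ref{item:rank}, which we now assume.

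 Since $f$ is a front, $h:=\first+\third$ is a Riemannian metric.
 Let $U$ be the open set on which $\first$ has distinct eigenvalues with
 respect to $h$. By \ref{item:rank}, $U$ contains $\Sigma$.
 On $M^2\setminus\Sigma$, the operator $B$ has two distinct eigenlines,
 because $\det B<0$. As $\third(X,Y)=\first(BX,BY)$, these lines are
 orthogonal for both $\first$ and $h$. So on $U\setminus\Sigma$ they are the
 eigenlines of $\first$ with respect to $h$.
 We thus obtain a smooth field of unordered pairs of distinct tangent lines
 on $U\cup(M^2\setminus\Sigma)=M^2$.
 These lines form a double cover $\widehat M^2$ of $M^2$, which carries a
 tautological line field without poles.
 By Lemma~\ref{lem:hopf}, $2\chi(M^2)=\chi(\widehat M^2)=0$.
\end{proof}

\begin{remark}
 In \cite{SUY3}, the ambient space has constant curvature,
 $\log|K^{\ext}|$ is bounded, and the singular points are those allowed
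 in the four formulas. Then both \ref{item:rank} and \ref{item:bdd} hold.
 The proof there combines two of the formulas with the identity
 $\kappa\,d\tau=-\kappa_\#\,d\tau_\#$, which relies on a theorem of
 \cite{SUY1} on the second fundamental form along cuspidal edges.
 The proof above needs none of these.
 That principal directions extend across singular points of rank one is
 known; see Murata-Umehara \cite{MU} and Medina-Tejeda \cite{Me}.
 The density assumption in \ref{item:bdd} cannot be omitted, since a
 constant map $S^2\to\R^3$ with $\nu$ the identity is a front without
 regular points.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABCGS}
 A. Agrachev, U. Boscain, G. Charlot, R. Ghezzi and M. Sigalotti,
 {\it Two-dimensional almost-Riemannian structures with tangency points},
 Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 27} (2010), 793--807.
\bibitem{DZ}
 W. Domitrz and M. Zwierzy\'nski,
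 {\it The Gauss-Bonnet theorem for coherent tangent bundles over surfaces
 with boundary and its applications},
 J. Geom. Anal. {\bf 30} (2020), 3243--3274.
\bibitem{Ha}
 K. Hashibori,
 {\it Gauss-Bonnet type formulas for frontal bundles over surfaces with
 boundary and their applications}, arXiv:2305.06007.
\bibitem{Ho}
 H. Hopf, {\it Differential Geometry in the Large},
 Lecture Notes in Math. {\bf 1000}, Springer, 1983.
\bibitem{K}
 M. Kossowski,
 {\it The Boy-Gauss-Bonnet theorems for $C^\infty$-singular surfaces with
 limiting tangent bundle}, Ann. Global Anal. Geom. {\bf 21} (2002), 19--29.
\bibitem{LLR}
 R. Langevin, G. Levitt and H. Rosenberg,
 {\it Classes d'homotopie de surfaces avec rebroussements et queues
 d'aronde dans $\R^3$}, Canad. J. Math. {\bf 47} (1995), 544--572.
\bibitem{Me}
 T. A. Medina-Tejeda,
 {\it Extendibility and boundedness of invariants on singularities of
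 wavefronts}, arXiv:2011.09511.
\bibitem{MU}
 S. Murata and M. Umehara,
 {\it Flat surfaces with singularities in Euclidean $3$-space},
 J. Differential Geom. {\bf 82} (2009), 279--316.
\bibitem{Q}
 J. R. Quine,
 {\it A global theorem for singularities of maps between oriented
 $2$-manifolds}, Trans. Amer. Math. Soc. {\bf 236} (1978), 307--314.
\bibitem{S}
 K. Saji,
 {\it Geometry of $D_4^-$-front singularities and a Gauss-Bonnet type
 formula}, arXiv:2606.29491.
\bibitem{SUY1}
 K. Saji, M. Umehara and K. Yamada, {\it The geometry of fronts},
 Ann. of Math. {\bf 169} (2009), 491--529.
\bibitem{SUY2}
 K. Saji, M. Umehara and K. Yamada,
 {\it Behavior of corank one singular points on wave fronts},
 Kyushu J. Math. {\bf 62} (2008), 259--280.
\bibitem{SUY3}
 K. Saji, M. Umehara and K. Yamada,
 {\it Coherent tangent bundles and Gauss-Bonnet formulas for wave fronts},
 J. Geom. Anal. {\bf 22} (2012), 383--409; arXiv:0910.3456.
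\bibitem{SUY4}
 K. Saji, M. Umehara and K. Yamada,
 {\it An index formula for a bundle homomorphism of the tangent bundle into
 a vector bundle of the same rank, and its applications},
 J. Math. Soc. Japan {\bf 69} (2017), 417--457.
\end{thebibliography}
\end{document}
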